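# Completeness, cosmic no-hair and collapse for the cosmological semiclassical Einstein equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinamonti and Siemssen proved that the semiclassical Einstein equation for a massive conformally coupled scalar field on flat FLRW spacetimes has a unique maximal solution, which either lasts forever or reaches a singularity. We decide this alternative and find the asymptotics, for large initial data and every mass up to the reduced Planck mass. Expanding solutions with $\Lambda>0$ are future complete and converge exponentially to de Sitter space with the Bunch–Davies state. Expanding solutions with $\Lambda=0$ are future complete and, in the absence of classical radiation, satisfy $a\sim Ct^{2/3}$. With two explicit exceptions, all other solutions reach the critical contraction rate in finite time. Only a very thin layer of initial expansion rates just below the critical one is excluded.

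## 1. Introduction

### 1.1 Previous results

Building on [2], Pinamonti and Siemssen [1] constructed maximal $C^2$ solutions starting from the adiabatic vacuum of order zero. These continue until the scale factor diverges or $|H|$ reaches a critical value $H_c$. Their theorem does not say for which data this happens.

Later work extended the existence theory to arbitrary curvature coupling. Meda, Pinamonti and Siemssen [4] proved local existence and uniqueness. Gottschalk and Siemssen [3] constructed local smooth Hadamard solutions, and solutions that are "maximal or even global" for a class of vacuum-like states. Exact de Sitter solutions were classified in [5], where their stability is left for future work.

Stability of de Sitter space has been obtained with an approximate Wick square [6], for massless or conformal fields [7, 8], and in linearised theory [9]. The Bunch–Davies state is known to attract other states on a fixed de Sitter background [10]. The linearisation about Minkowski space, without symmetry, is analysed in [11]. A semiclassical singularity theorem for minimal coupling and sufficiently strong initial contraction is proved in [12].

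To my knowledge, no earlier result proves large-data completeness, nonlinear asymptotic stability, or a classification of the long-time behaviour for the exact equation with a massive field. We prove all three for the equation of [1].

### 1.2 The equations

Put $8\pi G_N=\hbar=1$ and $H_c^2=1440\pi^2$. The metric is $-dt^2+a^2d\mathbf x^2$, and $H=\dot a/a$. A prime on a function of time denotes the derivative in conformal time $\tau$, where $d\tau=dt/a$. For comoving momentum $k$ set
$$p=\frac ka,\quad \Omega=\sqrt{p^2+m^2},\quad \omega=a\Omega,\quad x=\frac{m^2}{\Omega^2}\in(0,1],\quad \langle f\rangle=\frac1{2\pi^2}\int_0^\infty f\,p^2dp .$$
Dots are taken at fixed $k$.

The modes of $\chi=a\varphi$ obey $\chi''+\omega^2\chi=0$. Describe a homogeneous isotropic state by the Fourier transforms $C_{\chi\chi},C_{\chi\chi'},C_{\chi'\chi'}$ of its symmetrised equal-time correlations. We use variables of the type introduced in [14]:
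$$n+\tfrac12=\tfrac12(\omega C_{\chi\chi}+C_{\chi'\chi'}/\omega),\quad u=\tfrac12(\omega C_{\chi\chi}-C_{\chi'\chi'}/\omega),\quad v=C_{\chi\chi'},\quad z=u+iv.$$
The Klein–Gordon equation becomes
$$\dot n=Hxu,\qquad \dot z=Hx(n+\tfrac12)-2i\Omega z.\tag{1}$$
Positivity of the state means $n\ge0$ and $|z|^2\le n(n+1)$. It is preserved, because (1) conserves $(n+\frac12)^2-|z|^2$.

Call a state **admissible** if $\langle\Omega n+|z|/\Omega\rangle<\infty$. The initial state in [1] is $n=z=0$. Define
$$E=\langle\Omega n\rangle,\quad \Phi=\Big\langle\frac{n+u}{\Omega}\Big\rangle,\quad F(H)=3H^2-\frac{3H^4}{2H_c^2},\quad G(H)=6H-\frac{2H^3}{H_c^2}.$$
Then $dF=H\,dG$, and $G$ is strictly increasing on $[-H_c,H_c]$. The trace equation and the energy constraint are
$$\frac d{dt}G(H)=-4(F(H)-\Lambda)+m^2\Phi,\tag{2}$$
$$F(H)=\Lambda+E+r,\qquad r=r_0a^{-4}.\tag{3}$$
The constant $r_0\ge0$ allows for classical radiation, as in [1]. For the quantum field alone, $r_0=0$.

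Equation (2) is the differential form of the equation solved in [1]. Indeed, with $k_0^2=k^2+m^2a_0^2$ and $V=m^2(a^2-a_0^2)$, differentiating twice in $V$ gives
$$\int_0^\infty\Big(\frac1{2\omega}-\frac1{2k_0}+\frac V{4k_0^3}\Big)k^2dk=\frac18\Big(m^2a^2\ln\frac{a^2}{a_0^2}-V\Big).$$
So the renormalised Wick square of [1] is $\Phi$ plus a constant, which we absorb in $\Lambda$.

A **solution** consists of $H\in C^1$ with $|H|<H_c$ and an admissible state, satisfying (1)–(3). **Data** are $a(0)>0$, $|H_0|<H_c$, $r_0\ge0$ and an admissible state, satisfying (3). Time reversal acts by $H\mapsto-H$, $z\mapsto\bar z$.

### 1.3 Results

Throughout, $0<m\le1$ and $|\Lambda|\le H_c^2$. Put $H_\sharp=(1-10^{-1000})H_c$. Let $n_*(p),z_*(p)$ denote the Bunch–Davies state at constant Hubble rate $H_*$, and let $E_*(H_*)=\langle\Omega n_*\rangle$.

**Theorem 1.** Each set of data has a unique maximal solution on an interval $[0,T_+)$. Suppose $H_0\le H_\sharp$.

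**(a)** If $\Lambda>0$ and $H_0>0$, then $T_+=\infty$. The equation $F(H_*)=\Lambda+E_*(H_*)$ has exactly one root in $(0,H_c)$, and
$$|H-H_*|+|\dot H|+\Big\langle\frac{|n-n_*|+|z-z_*|}{\Omega}\Big\rangle=O(e^{-H_*t/2}).$$

**(b)** If $\Lambda=0$ and $H_0>0$, then $T_+=\infty$ and $H\asymp1/t$. If $r_0=0$, then $a/t^{2/3}$ has a finite positive limit. If $r_0>0$, then either $a/t^{2/3}$ or $a/t^{1/2}$ has one.

**(c)** If $\Lambda<0$ or $H_0\le0$, then $T_+<\infty$ and $H\to-H_c$. There are exactly two exceptions: the Minkowski vacuum for $\Lambda=0$, and the time reverse of the de Sitter solution $(H_*,n_*,z_*)$ for $\Lambda>0$.

In (a) and (b) the scale factor increases for all $t\geq 0$, so the spacetime is future causally geodesically complete. By (c) and time reversal, the only solutions defined for all $t\in\mathbb R$ are the Minkowski and de Sitter solutions just named.

**Theorem 2.** Any data with $H_0\ne0$ are a limit of data, with the same $m,\Lambda,r_0$, whose solutions have a $C^\infty$ metric and a Hadamard state on $[0,T_+)$. Here $a,H,E$ converge, and the states converge in the norm $\int(\hat k^{-1}|n|+\hat k^{-2}|z|)k^2dk$, where $\hat k=1+k$.

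Thus every case of Theorem 1 is realised by smooth Hadamard solutions. Part (a) is a semiclassical, isotropic counterpart of Wald's no-hair theorem [13], and it needs no relation between $m$ and $\Lambda$.

We do not treat other couplings, higher-derivative renormalisation terms, inhomogeneous perturbations, or the fate of data with $H_\sharp<H_0<H_c$.

## 2. Local theory

We repeatedly use $|z|\le n+\sqrt n$ and
$$\frac d{dt}\langle f\rangle=\langle\dot f\rangle-3H\langle f\rangle,\qquad \dot\Omega=-H(1-x)\Omega,\qquad \dot x=2Hx(1-x),\tag{4}$$
$$\langle\Omega^{-5}\rangle=\frac1{6\pi^2m^2},\qquad\langle\Omega^{-7}\rangle=\frac1{15\pi^2m^4},\qquad\langle p^{-2}\Omega^{-3}\rangle=\frac1{2\pi^2m^2}.$$
For a constant $\mu\ge0$ put
$$\sigma_\mu=\frac{m^2}{2(\Omega^2+\mu^2)},\qquad Y_\mu=\langle\sigma_\mu v\rangle,\qquad Z_\mu=G(H)+Y_\mu .$$

**Lemma 3.** Let $H$ be continuous on a compact interval. Let $(n,z)$ solve (1), with admissible value $(n_0,z_0)$ at one time. Then
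$$\sup_t|z|\le C(|z_0|+\hat k^{-2}n_0+\hat k^{-2}),\qquad |n-n_0|\le C\hat k^{-2}\sup_t|z|,$$
and $Y_0\in C^{1/2}$. If $H\in C^{1/2}$, the last term in the first bound can be replaced by $\hat k^{-5/2}$.

*Proof.* With $\gamma=aHx=O(\hat k^{-2})$, equation (1) reads
$$n=n_0+\int\gamma u\,d\tau,\qquad e^{2i\int\omega}z=z_0+\int\gamma\,e^{2i\int\omega}(n+\tfrac12)\,d\tau .$$
Gronwall's inequality for $|z|+|n-n_0|$ gives both bounds. The derivative $z'$ obeys the first bound times $\hat k$. Hence the $C^{1/2}$ seminorm of $z$ obeys it times $\hat k^{1/2}$, which is integrable against $\hat k^{-2}k^2dk$. So $Y_0\in C^{1/2}$.

If $H\in C^{1/2}$, then $\gamma e^{2i\int(\omega-k)}$ has $C^{1/2}$ norm $O(\hat k^{-2})$, because $\omega-k$ is bounded. Its integral against $e^{2ik\tau}$ over any subinterval is therefore $O(\hat k^{-5/2})$. The remaining term $\int|\gamma|n$ is controlled by the bounds already proved. ∎

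For $H\in C^{1/2}$ it follows that $\sup_t(\hat kn+|z|/\hat k)\in L^1(k^2dk)$ on compact intervals. Thus admissibility persists and $\Phi$ is continuous. This domination also justifies our differentiations under $\langle\cdot\rangle$. In particular,
$$\dot E=-4HE+Hm^2\Phi.\tag{5}$$
By (5), equation (2) propagates (3). By (1) and (4), equation (2) is equivalent to
$$\dot Z_0=-4(F(H)-\Lambda)+\langle\Omega xn\rangle-\tfrac12H\langle x(1+2x)v\rangle.\tag{6}$$

**Proposition 4.** Data have a unique maximal solution. If $T_+<\infty$, then $\sup|H|=H_c$.

*Proof.* In conformal time, regard $a'=a^2H$, (1) and (6) as an ordinary differential equation for
$$(a,Z_0,n,e^{2ik\tau}z)\in\mathcal B=\mathbb R^2\times L^1(\hat k^{-1}k^2dk)\times L^1(\hat k^{-2}k^2dk;\mathbb C),$$
with $H=G^{-1}(Z_0-Y_0)$. The vector field is continuous in $\tau$. It is bounded and Lipschitz on bounded sets on which $a$ and $H_c-|H|$ are bounded away from zero.

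The Picard–Lindelöf theorem gives a unique local solution. By Lemma 3, $Y_0$ and hence $H$ lie in $C^{1/2}$. The domination above then gives $Y_0\in C^1$, so $H\in C^1$ and (2) holds. Conversely, every solution solves this equation in $\mathcal B$.

If $T_+<\infty$ and $\sup|H|<H_c$, the Gronwall bounds keep the solution in a set of the kind just described, so it extends. ∎

## 3. An energy inequality

The Wick square cannot be bounded by the energy. The key observation is that it can be so bounded up to the time derivative of a controlled quantity.

**Lemma 5.** Let $H\in C^1$ be arbitrary and let an admissible state solve (1). For $\mu\ge0$,
$$|Y_\mu|\le\langle\sigma_\mu|z|\rangle\le\frac{mE}{2(m^2+\mu^2)}+\frac{m^2\sqrt E}{4\pi\sqrt{m^2+\mu^2}}.\tag{7}$$
Whenever $3|H|\le2\mu$,
$$|m^2\Phi+\dot Y_\mu|\le2E+q_\mu,\qquad q_\mu=\frac{m^4}{8\pi^2}\ln\Big(1+\frac{\mu^2}{m^2}\Big)\le\frac{\ln(1+\mu^2)}{8\pi^2}.\tag{8}$$

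*Proof.* For (7), use $|z|\le n+\sqrt n$, Cauchy–Schwarz, and
$$\frac{\sigma_\mu}\Omega\le\frac m{2(m^2+\mu^2)},\qquad\Big\langle\frac{\sigma_\mu^2}\Omega\Big\rangle\le\frac{m^4}{8\pi^2}\int_0^\infty\frac{p\,dp}{(\Omega^2+\mu^2)^2}=\frac{m^4}{16\pi^2(m^2+\mu^2)}.$$
Next, (1) and (4) give
$$m^2\Phi+\dot Y_\mu=\langle\Omega xn\rangle+\Big\langle\sigma_\mu\Big[\frac{2\mu^2}\Omega u-H\Big(3-\frac{2p^2}{\Omega^2+\mu^2}\Big)v\Big]\Big\rangle .$$
The first term lies in $[0,E]$. Since $9H^2\le4\mu^2$, the second integrand has modulus at most $\alpha|z|$, where
$$\alpha^2=\frac{m^4\mu^2}{\Omega^2(\Omega^2+\mu^2)}\le\Omega^2 .$$
Squaring shows that $\alpha\sqrt{n(n+1)}\le\Omega n+\alpha^2/(2\Omega)$. Finally, $p^2dp\le\Omega^2d\Omega$ gives
$$\Big\langle\frac{\alpha^2}{2\Omega}\Big\rangle\le\frac{m^4\mu^2}{4\pi^2}\int_m^\infty\frac{d\Omega}{\Omega(\Omega^2+\mu^2)}=q_\mu.\qquad∎$$

On a solution, (3) gives $0\le E+r\le\frac52H_c^2$, so $Z_\mu$ is bounded. By (2), (3) and (8),
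$$\dot Z_\mu\le-2(F(H)-\Lambda)+q_\mu\qquad\text{whenever }3|H|\le2\mu.\tag{9}$$

**Lemma 6.** If $T_+<\infty$, then $H$ tends to $H_c$ or $-H_c$. If $H_0\le H_\sharp$, then $\sup H<H_c$.

*Proof.* For $\mu\ge\frac32H_c$, the function $Z_\mu$ is Lipschitz by (2) and (8), and $|Y_\mu|\le H_c^2/\mu$ by (7). So $G(H)$ is a uniform limit of Lipschitz functions. Hence $H$ has a limit at a finite $T_+$, and Proposition 4 shows that the limit is $\pm H_c$.

Now let $\delta=10^{-1000}$ and $\mu=H_c\delta^{-2}$, so that $q_\mu<200$. While $H\ge H_\sharp$ we have $F(H)-\Lambda>H_c^2/3>200$, so $Z_\mu$ decreases. Starting from the last time at which $H\leq H_\sharp$, we obtain
$$G(H)\le G(H_\sharp)+2\delta^2H_c .$$
Since $G(H_c)-G(H_\sharp)=(6\delta^2-2\delta^3)H_c$, the claim follows. ∎

If $\Lambda>0$, then $H$ cannot vanish, by (3). If $\Lambda=0$ and $H$ vanishes at some time, then $E=r=0$, and by uniqueness the solution is the Minkowski vacuum. Lemma 6 therefore proves **$T_+=\infty$ in (a) and (b)**.

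**Lemma 7.** If $T_+=\infty$ and $\bar H=\limsup_{t\to\infty}|H|$, then $F(\bar H)-\Lambda\le\bar H^2/\pi^2$.

*Proof.* Put $\bar E=F(\bar H)-\Lambda=\limsup(E+r)$ and take $\mu>2\bar H$. By (7),
$$\limsup|Y_\mu|\le\bar Y:=\frac{\bar E}{4\mu}+\frac{\sqrt{\bar E}}{4\pi}.$$
We claim that $\bar E\le\frac12q_\mu+2\bar H\bar Y$. We may assume $\bar E>\frac12q_\mu$, and we pick $e$ with $\frac12q_\mu<e<\bar E$.

By (9), at late times $Z_\mu$ decreases at a fixed positive rate whenever $F(H)-\Lambda\ge e$. Since $Z_\mu$ is bounded, this condition sometimes fails. So there is $H_1\in(0,\bar H)$ with $F(H_1)-\Lambda=e$.

For each $\varepsilon>0$, at late times $Z_\mu$ thus decreases at a fixed rate whenever $|Z_\mu|\ge G(H_1)+\bar Y+\varepsilon$. It cannot enter the negative part of this region, since it would then tend to $-\infty$. It leaves the positive part in finite time and cannot return. Hence $G(\bar H)\le G(H_1)+2\bar Y$. As $dF=H\,dG$, we get $\bar E-e\le2\bar H\bar Y$, and the claim follows.

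Now use $q_\mu\le\mu^2/(8\pi^2)$ and let $\mu\downarrow2\bar H$:
$$\tfrac34\bar E\le\frac{\bar H^2}{4\pi^2}+\frac{\bar H\sqrt{\bar E}}{2\pi}.$$
This is equivalent to $\pi\sqrt{\bar E}\le\bar H$. ∎

## 4. The Bunch–Davies state

For $H\equiv H_*>0$, the coefficient $Hx$ in (1) is integrable at $t=-\infty$. So there is a unique solution tending to $(0,0)$ there. This is the Bunch–Davies state. By scaling it is a function of $p$ alone, and it depends continuously on $H_*$. Put
$$\epsilon=\frac{H_*x}{2\Omega},\qquad b=\frac{2i\Omega z_*}{H_*}.$$

**Lemma 8.** For all $p$ we have $n_*\le|z_*|\le m^2/(4p\Omega)$. Where $\epsilon\le\frac12$,
$$|z_*|\le\tfrac43\epsilon,\qquad n_*\le\tfrac43\epsilon^2,\qquad\Big|b-\frac x2\Big|\le\frac{3H_*x}{2p}.\tag{10}$$
The state is admissible, $E_*$ is continuous in $H_*$, $m^2\Phi_*=4E_*$, and $E_*\le H_*^2/70$.

*Proof.* Under (1), the vector $(2n_*+1,2z_*)$ moves on the unit hyperboloid in $\mathbb R^{1,2}$ along a time-dependent Killing field. Write $2n_*+1=\cosh\theta$ and $2|z_*|=\sinh\theta$. The hyperbolic distance from the solution to any comparison curve grows at a rate no larger than the length of the difference between that curve's velocity and the Killing field.

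First compare with the constant curve $n=z=0$. This gives $\theta\le\int H_*x\,dt=\ln(\Omega/p)$, which yields the first bound.

Next compare with the zero of the Killing field, $z=-i\epsilon(n+\frac12)$. Since $\epsilon$ increases with time, this point moves monotonically along a geodesic, at distance $\operatorname{artanh}\epsilon$ from $n=z=0$. Hence $\theta\le2\operatorname{artanh}\epsilon$. So $|z_*|\le\epsilon/(1-\epsilon^2)$ and $n_*\le\epsilon^2/(1-\epsilon^2)$.

For the last bound in (10), put $e=z_*+i\epsilon/2$. Then
$$\dot e=-2i\Omega e+H_*xn_*+\tfrac i2\dot\epsilon,\qquad\frac{\dot\epsilon}{4\Omega}=\frac{3H_*^2}{8m^2}x^2(1-x).$$
Apply Duhamel's formula and integrate the $\dot\epsilon$ term by parts. The variation of $s^2(1-s)$ on $[0,x]$ is at most $x^2$, so
$$|e|\le\frac{3H_*^2x}{4\Omega^2}+\frac43\epsilon^2\ln\frac\Omega p\le\frac{3H_*^2x}{4\Omega^2}\Big(1+\ln\frac\Omega p\Big)\le\frac{3H_*^2x}{4\Omega p}.$$
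Since $b-x/2=2i\Omega e/H_*$, this proves (10).

These bounds give admissibility, and continuity of $E_*$ by dominated convergence. The quantities $E_*$ and $Y_\mu$ are constant in time. So (5) gives $m^2\Phi_*=4E_*$, and (8) with $\mu=\frac32H_*$ gives $E_*\le9H_*^2/(64\pi^2)<H_*^2/70$. ∎

Let $0<\Lambda\le H_c^2$. The function $F-E_*$ tends to $0$ at $0$, and is at least $(\frac{28}{27}-\frac1{70})H_c^2>\Lambda$ on $[\frac23H_c,H_c]$. So $F(H_*)=\Lambda+E_*(H_*)$ has a root, and every root in $(0,H_c)$ is less than $\frac23H_c$. Each root gives a solution with $r_0=0$. Fix one.

On $[0,\frac23H_c]$ we have $dF/dH\ge\frac{10}3H$. Also $F(H)\ge\Lambda\ge F(H_*)-H_*^2/70$ by (3). So every expanding solution satisfies
$$H\ge0.99H_*.\tag{11}$$

## 5. Convergence to de Sitter space

Consider an expanding solution with $\Lambda>0$. Put
$$h=H-H_*,\qquad w=n-n_*(p),\qquad y=z-z_*(p),\qquad\Delta=|h|+\Big\langle\frac{|w|}\Omega+\frac{|y|}{\Omega^2}\Big\rangle .$$
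Because $\dot p=-Hp$, the time derivative of $(n_*,z_*)$ is $H/H_*$ times its de Sitter value. Therefore
$$\dot w=Hx\operatorname{Re}y,\qquad\dot y=Hxw-2i\Omega y+hb,\tag{12}$$
$$\frac d{dt}G(H)=-4(F(H)-F(H_*))+\langle\Omega x(w+\operatorname{Re}y)\rangle.\tag{13}$$

**Proposition 9.** Suppose that $H_*\ge m$, or that $H\le1.02H_*$ on $[s,t]$. Then $\Delta(t)\le Ce^{-H_*(t-s)/2}$, where $C$ depends only on $m$ and $H_*$.

*Proof.* Derivatives of absolute values are understood almost everywhere.

**Case 1: $H_*\ge m$.** Define
$$A=\big\langle x\sqrt{w^2+|y|^2}\big\rangle,\quad B=\langle\Omega x|w|\rangle,\quad D=G(H)-G(H_*)+\tfrac12\langle x\operatorname{Im}y\rangle,\quad\beta=\langle x|b|\rangle .$$
Use the first bound of Lemma 8 for $p\le H_*$, and (10) for $p\ge H_*$:
$$\beta=\frac{2m^2}{H_*}\Big\langle\frac{|z_*|}\Omega\Big\rangle\le\frac{m^2}{\pi^2H_*}\Big(\frac{mH_*}8+\frac{2m^2}3\Big)\le\frac{19m^3}{24\pi^2}\le\frac{H_*}{12}.$$
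Since $0<H<H_c$ and $H_*<\frac23H_c$, we have $|G(H)-G(H_*)|\ge\frac{16}9|h|$. Thus $|h|\le\frac9{16}(|D|+\frac12A)$.

By (4), (12) and (13),
$$\dot A\le-HA+\beta|h|,\qquad\dot B\le-2HB+mHA,$$
$$\dot D=-4(F(H)-F(H_*))+\langle\Omega xw\rangle-\tfrac12H\langle x(1+2x)\operatorname{Im}y\rangle+\tfrac12h\langle x\operatorname{Im}b\rangle .$$
Cauchy's mean value theorem gives $F(H)-F(H_*)=\tilde H\,(G(H)-G(H_*))$, with $\tilde H$ between $H$ and $H_*$. By (11), $0.99H_*\le\tilde H\le H/0.99$. Hence
$$\frac d{dt}|D|\le-3.96H_*|D|+4HA+B+\tfrac12\beta|h|.$$
Let $L=|D|+20A+B/H_*$. Since $20.5\,\beta|h|\le H_*(|D|+\frac12A)$,
$$\dot L\le-2.96H_*|D|-14H_*A-0.98B\le-\tfrac12H_*L .$$
Finally $\Delta\le CL$, and $L$ is bounded by (7) and the bound on $E$.

**Case 2: $H_*<m$.** Now $\epsilon\le\frac12$ for all $p$, and $|h|\le H_*/50$. We use the particle number relative to the Bunch–Davies state,
$$\nu=2(n+\tfrac12)(n_*+\tfrac12)-2\operatorname{Re}(\bar z_*z)-\tfrac12 .$$
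The pair $(n_*,z_*)$ solves (1) with the extra term $-hb$ in the second equation, and $\operatorname{Re}(\bar bz_*)=0$. Hence
$$\dot\nu=2h\operatorname{Re}(\bar by).\tag{14}$$
Write $2z_*=e^{i\phi}\sinh\theta$. In the Lorentz frame where $(n_*+\frac12,z_*)$ is at rest, the state has components $(\nu+\frac12,\zeta_1,\zeta_2)$. Thus $\nu\ge0$, $|\zeta|\le\nu+\sqrt\nu$, and
$$w=\nu\cosh\theta+\zeta_1\sinh\theta,\qquad e^{-i\phi}y=\nu\sinh\theta+\zeta_1\cosh\theta+i\zeta_2 .$$
By (10), $\sinh\theta\le\frac83\epsilon\le\frac43$ and $\cosh\theta\le\frac53$. So
$$|w|\le3\nu+\tfrac83\epsilon\sqrt\nu,\qquad|y|\le3\nu+\tfrac53\sqrt\nu.\tag{15}$$

Put $N=\langle\Omega\nu\rangle+r$. It is bounded, since $\nu\le C(n+\epsilon^2)$. We also have
$$\langle\Omega\epsilon^2\rangle=\frac{m^2H_*^2}{24\pi^2},\qquad\big\langle\Omega|b-\tfrac x2|^2\big\rangle\le\frac{9m^2H_*^2}{8\pi^2},\qquad|b-\tfrac x2|\le2 .$$
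Cauchy–Schwarz then gives
$$S:=r+\langle\Omega|w|\rangle\le3N+0.2H_*\sqrt N,\qquad2\big\langle\Omega|b-\tfrac x2||y|\big\rangle\le12N+1.2H_*\sqrt N .$$
By (3), (11) and $H\le1.02$, we have $5H_*|h|\le|F(H)-F(H_*)|\le S$. Multiplying by $|h|/(5H_*)$ gives $h^2\le0.012N+0.04|h|\sqrt N$. Hence $|h|\le\sqrt N/7$.

Let $\Psi=\int_{H_*}^H(\lambda-H_*)\,dG(\lambda)$. Then $0\le\Psi\le3h^2\le\frac3{49}N$ and $\dot\Psi=h\frac d{dt}G(H)$. In (14) write $b=\frac x2+(b-\frac x2)$, and eliminate $\langle\Omega x\operatorname{Re}y\rangle$ using (13). This yields
$$\begin{aligned}\frac d{dt}(N-\Psi)&\le-3HN+|h|\big(5S+12N+1.2H_*\sqrt N\big)\\&\le\Big(-2.97+\frac{27}{50}+\frac{2.2}7\Big)H_*N\le-2H_*(N-\Psi).\end{aligned}$$
By (15), $\Delta\le C\sqrt N$, which completes the proof. ∎

The extra hypothesis of Case 2 holds at late times. If $H_*<m$, Lemma 7 gives $F(\bar H)-\bar H^2/\pi^2\le\Lambda\le3H_*^2\le3$. Since $F(\bar H)\ge\frac32\bar H^2$, this first gives $\bar H^2<3$, and then $2.89\bar H^2\le3H_*^2$. So
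$$\limsup_{t\to\infty}|H|<1.02H_*\qquad\text{if }T_+=\infty\text{ and }H_*<m.\tag{16}$$

**Proof of Theorem 1(a).** Proposition 9 and (16) give $\Delta=O(e^{-H_*t/2})$. Applying this to the de Sitter solution of any other root shows that the root is unique.

It remains to bound $\dot H$ and $\langle|y|/\Omega\rangle$. Put $\tilde y=y-hz_*/H_*$, and $J=\langle|\tilde y|/(\Omega+P)\rangle$ for a constant $P>0$. By (12),
$$\dot{\tilde y}=-2i\Omega\tilde y+Hxw-(\dot hz_*+h\dot z_*)/H_* .$$
Here $\dot z_*=H(xn_*+\frac x2-b)$, so $\langle|\dot z_*|/\Omega\rangle$ is bounded by Lemma 8. Choose $P$ so large that $\langle|z_*|/(\Omega+P)\rangle\le H_*^2/2$. Then
$$\dot J\le-2HJ+\tfrac12H_*|\dot h|+C\Delta .$$
Since $\Omega^{-1}\le(\Omega+P)^{-1}+P\Omega^{-2}$, we have $\langle|y|/\Omega\rangle\le J+C\Delta$. At late times $dG/dH\ge1$, so (13) gives $|\dot h|\le J+C\Delta$. Therefore $\dot J\le-H_*J+C\Delta$ and $J=O(e^{-H_*t/2})$. This proves (a). ∎

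## 6. Collapse

If $\Lambda=0$, then $E\le F(H)\le3H^2$. For sufficiently small $|H|$, (7) gives $\frac12\langle x|z|\rangle\le0.14|H|$. With (6) we obtain, for such $H$,
$$|Z_0-6H|\le|H|,\qquad-13H^2\le\dot Z_0\le-8H^2.\tag{17}$$

**Proof of Theorem 1(c).** By Lemma 6 it suffices to show that $T_+=\infty$ only for the two exceptions. Assume $T_+=\infty$. Since $F(\bar H)\ge\frac32\bar H^2$, Lemma 7 excludes $\Lambda<0$, and gives $H\to0$ if $\Lambda=0$.

Let $\Lambda=0$. If $H_0=0$, the solution is the Minkowski vacuum. If $H_0<0$, then by (17) $Z_0$ is eventually negative and decreasing, yet tends to zero. This is impossible.

Let $\Lambda>0$, so that $H<0$. The time-reversed solution is expanding on $(-\infty,0]$. By (16), Proposition 9 applies to it on some interval $(-\infty,t_1]$. Letting $s\to-\infty$ gives $\Delta=0$ there. By uniqueness, the reversed solution is the de Sitter solution. ∎

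## 7. Vanishing cosmological constant

Let $\Lambda=0$ and $0<H_0\le H_\sharp$. Lemma 7 gives $H\to0$, and (17) then gives $H\asymp1/t$. In this section $t$ is large, and constants may depend on the solution. The plan is to show that the field behaves like freely streaming particles, up to integrable errors.

### 7.1 Averaged variables

Put
$$c=\frac x{4\Omega},\qquad\kappa=\langle\Omega c^2\rangle=\frac{m^2}{96\pi^2},\qquad\eta=\frac{Z_0}{6-2\kappa},\qquad\xi=H-\eta .$$
Then $\langle\Omega xc^2\rangle=\frac25\kappa$, $\dot c=3H(1-x)c$, $\eta\asymp H$ and $\dot\eta=O(H^2)$. We now give $y$ and $\nu$ new meanings:
$$y=z+i\eta c=u+i\tilde v,\qquad\nu=n+2\eta cv+\eta^2c^2 .$$
The definition of $\eta$ and (1) give the exact identities
$$\langle x\tilde v\rangle=-12\xi+4H^3/H_c^2,\tag{18}$$
$$\dot y=-2i\Omega y+\tfrac12\xi x+Hxn+i\tfrac d{dt}(\eta c),\qquad\dot\nu=\xi xu+2\tilde v\tfrac d{dt}(\eta c).\tag{19}$$

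From $|z|\le n+\sqrt n$ we get $\nu\ge-2\eta cn$. So the negative part of $\nu$ satisfies $\langle\Omega\nu_-\rangle=O(H^3)$. The same inequality lets us write $y=y_1+y_2$ with
$$\langle\Omega|y_1|^2\rangle+\langle\Omega|y_2|\rangle=O(H^2).$$
By Cauchy–Schwarz,
$$\langle x\Omega^{2/3}(|y|+|z|)\rangle=O(H).\tag{20}$$

### 7.2 Local decay

The next lemma is a smoothing estimate in the spirit of Kato [15].

**Lemma 10.** If $f(p,t)$ satisfies $|f|+p|\partial_pf|+t|\partial_tf|\le C_0x$, then
$$\int_T^\infty|\langle fy\rangle|\,dt\le CC_0T^{-1/11}.$$

*Proof.* We may take $C_0=1$. Let $\ell=T^{1/5}$. Apply Duhamel's formula to (19) on $[T,T+\ell]$, and freeze the coefficients at time $T$.

The quantities $a,\Omega,x$ change by a relative amount $O(\ell/T)$, and $f$ changes by $O(x\ell/T)$. The phases change by $O(\Omega\ell^2/T)$, so their exponentials change by $O(\Omega^{1/2}\ell T^{-1/2})$. The part $y_2(T)$ and the last two terms of $\dot y$ contribute $O(\ell T^{-2})$. Using (20), $\xi=O(1/T)$ and $\langle x^2\Omega^{1/2}\rangle<\infty$, we obtain for $0\le s\le\ell$
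$$\langle fy\rangle(T+s)=\psi_f(s)+\int_0^sK_f(s-s_1)\,\xi(T+s_1)\,ds_1+O(\ell^2T^{-3/2}).\tag{21}$$
Here $\psi_f(s)=\langle fe^{-2i\Omega s}y_1\rangle$ and $K_f(s)=\frac12\langle fxe^{-2i\Omega s}\rangle$, with all quantities evaluated at time $T$.

The error in (21) has $L^2(0,\ell)$ norm $O(1/T)$. Since $p^2dp=p\Omega\,d\Omega$, Plancherel's theorem in $\Omega$ gives
$$\|\psi_f\|_2^2\le C\langle x^2p\Omega|y_1|^2\rangle=O(T^{-2}).$$
The function $fxp\Omega$ of $\Omega$ is integrable and of bounded variation. So $|K_f(s)|\le C/(1+s)$.

For $f=x$ we have
$$K_x(s)=\frac{m^4}{4\pi^2}\int_m^\infty\frac{\sqrt{\Omega^2-m^2}}{\Omega^3}e^{-2i\Omega s}d\Omega .$$
Rotating the contour to $\Omega=m(1-i\rho)$, $\rho>0$, gives
$$|K_x(s)|\le\frac{m^3}{4\pi^2}\int_0^\infty\frac{\sqrt{2\rho}}{1+\rho^2}e^{-2m\rho s}d\rho,\qquad\|K_x\|_{L^1(0,\infty)}\le\frac{m^2}{8\pi}<12 .$$
Hence (18) and (21) with $f=x$ give $\|\xi\|_{L^2(T,T+\ell)}=O(1/T)$. For general $f$, (21) then gives $\|\langle fy\rangle\|_{L^2(T,T+\ell)}=O(T^{-1}\ln T)$. The mean of $|\langle fy\rangle|$ over $[T,T+\ell]$ is therefore $O(T^{-11/10}\ln T)$. Summing over consecutive intervals proves the lemma. ∎

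### 7.3 A modified energy

For a parameter $R\ge0$ put
$$\lambda=R/a,\qquad\mu=\sqrt{m^2+\lambda^2},\qquad\Sigma=\Omega^2+\lambda^2,\qquad g=\mu^2/\Sigma .$$
Let $d_R(t)$ be $t^{-2}$ plus the sum of $|\langle fy\rangle|$ over the six weights
$$f=x,\quad x^2,\quad gx,\quad gx^2,\quad\mu\Omega x/\Sigma,\quad\mu\lambda x/\Sigma .$$
They satisfy the hypothesis of Lemma 10 uniformly in $R$. Thus
$$|\xi|\le Cd_0,\qquad d_R=O(H),\qquad\int_T^\infty d_R\,dt\le CT^{-1/11}.\tag{22}$$
Here and below, all constants are independent of $R$.

Let $M_R=\langle\Omega g\nu\rangle$, so that $M_0=\langle\Omega x\nu\rangle$. Let $\mathcal E=(3-\kappa)\eta^2$. Substitute $v=\tilde v-\eta c$ and $n=\nu-2\eta c\tilde v+\eta^2c^2$ into (3) and (6). Using $\langle\Omega(2+5x)c^2\rangle=4\kappa$, we obtain
$$\mathcal E=\langle\Omega\nu\rangle+r+O(Hd_0),\qquad\dot{\mathcal E}=-4H\mathcal E+HM_0+O(H^2d_0).\tag{23}$$

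Now define
$$U=\Big\langle\frac{\mu\Omega x}\Sigma u\Big\rangle,\qquad V=\Big\langle\frac{\mu\lambda x}\Sigma\tilde v\Big\rangle,\qquad\Gamma=24-\frac12\Big\langle\frac{\Omega x^2}\Sigma\Big\rangle\in[23,24].$$
Then $\dot\Gamma=O(H)$. By (4), (18) and (19),
$$\begin{aligned}
\dot M_R+4HM_R&=H\langle\Omega gj\nu\rangle+\mu\xi U+O(H^2d_R),\qquad j=x+2m^2\mu^{-2}(1-g),\\
\dot U&=-\Gamma\mu\xi-2\lambda V+8\mu H^3/H_c^2+O(H^2),\\
\dot V&=-2\lambda U+O(H^2).
\end{aligned}$$
The term $\mu\xi U$ cancels if we replace $M_R$ by
$$\hat M_R=M_R+\frac{U^2-V^2}{2\Gamma}=M_R+O(Hd_R).$$
Indeed,
$$\frac d{dt}\hat M_R+4H\hat M_R=H\langle\Omega gj\nu\rangle+\frac{8H^3\mu U}{\Gamma H_c^2}+O(H^2d_R).\tag{24}$$

### 7.4 Proof of Theorem 1(b)

Take $R=0$, so that $\mu=m$, $g=x$ and $j=2-x\ge1$. Then (24) and the bound on $\nu_-$ give $\frac d{dt}\hat M_0\ge-3H\hat M_0-CH^2d_0$.

Put $\vartheta=\hat M_0/\mathcal E$. By (23),
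$$-\frac{Cd_0}H\le\vartheta\le1+\frac{Cd_0}H,\qquad\frac{\dot{\mathcal E}}{\mathcal E}=-H(4-\vartheta)+O(d_0).$$
So $\vartheta$ is bounded, and
$$\dot\vartheta\ge H\vartheta(1-\vartheta)-Cd_0\ge H|\vartheta(1-\vartheta)|-C_1d_0 .$$
Now $d_0$ is integrable and $H$ is not. Hence $\vartheta$ converges to some $\vartheta_\infty\in\{0,1\}$, and $\int H|\vartheta-\vartheta_\infty|\,dt<\infty$.

With $s=2-\vartheta_\infty/2$, it follows that $a^s\eta$ has a finite positive limit. In particular $a^s\asymp t$. Since $\frac d{dt}a^s=sa^s\eta+O(td_0)$, the ratio $a^s/t$ has a finite positive limit too. Thus $a\sim Ct^{2/3}$ if $\vartheta_\infty=1$, and $a\sim Ct^{1/2}$ if $\vartheta_\infty=0$.

It remains to show that $\vartheta_\infty=0$ forces $r_0>0$. Assume $\vartheta_\infty=0$, so that $a^4\asymp t^2$. We multiply (24) by $a^4$ and integrate.

To treat the term containing $\mu U$ uniformly in $R$, put $W=\langle gxv\rangle$. Then $\mu U=-\frac12\dot W+O(H^2)$. For $t\le t_1\le t_2\le t+1$, equation (1) gives
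$$|z(t_2)-z(t_1)|\le C\big(\Omega(t_2-t_1)\big)^{2/3}|z(t_1)|+\int_{t_1}^{t_2}Hx(n+\tfrac12).$$
By (20), $W$ and $Y_0$ have $C^{2/3}[t,t+1]$ norm $O(1/t)$. The same then holds for $H=G^{-1}(Z_0-Y_0)$ and for $a^4H^3/\Gamma$.

Young's inequality [16] states that $|\int f_1\,df_2|\le C\|f_1\|_{C^{2/3}}\|f_2\|_{C^{2/3}}$ on intervals of length at most one. So the integral of $a^4H^3\mu U/\Gamma$ over any subinterval of $[t,t+1]$ is $O(t^{-2})$. Since $0\le j\le3$, (22) and (24) give
$$(a^4\hat M_R)(T)\le(a^4\hat M_R)(t)+CT^{-1/11}\qquad(t\ge T).$$

For fixed $R$ and large $t$ we have $g\le2x$, and hence
$$a^4\hat M_R\le2\vartheta a^4\mathcal E+Ct(d_R+d_0).$$
The right side tends to zero along a sequence of times, because $d_R+d_0$ is integrable. Therefore $(a^4\hat M_R)(T)\le CT^{-1/11}$.

Now let $R\to\infty$ with $T$ fixed. Then $M_R\to\langle\Omega\nu\rangle$, $U\to0$ and $V\to\langle x\tilde v\rangle$. By (23),
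$$(a^4\mathcal E)(T)\le r_0+CT^{-1/11}+CTd_0(T).$$
Let $T\to\infty$ along a sequence with $Td_0(T)\to0$. This gives $r_0\ge\lim a^4\mathcal E>0$, and Theorem 1 is proved. ∎

## 8. Smooth Hadamard solutions

We prove Theorem 2 by a variant of the "tow-in" construction of [3]. We use the theorem of Fulling, Sweeny and Wald [17]: on a smooth globally hyperbolic spacetime, a state that is Hadamard near one Cauchy surface is Hadamard everywhere.

**Step 1: a static past.** Choose a smooth positive scale factor on $\tau\le0$ that is constant for $\tau\le-1$ and has the given values of $a$ and $H$ at $\tau=0$. Let $R\ge1$. For $k\le R$ keep the given state at $\tau=0$. For $k>R$ use the solution of (1) that vanishes for $\tau\le-1$.

By Lemma 3, as $R\to\infty$ the new state at $\tau=0$ converges to the given one, both in energy and in the norm of Theorem 2. In the static region its two-point function differs from the vacuum by a smooth function. So the associated quasifree state is Hadamard on every smooth continuation of the metric.

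**Step 2: gain of regularity.** We claim that, for this state and any continuation of the metric:

1. If $H\in C^j$, then $Y_0\in C^{j,1/2}$ and the right side of (6) is $C^j$.
2. If $H\in C^{j,1/2}$, then $\Phi\in C^j$.

The modes $k\le R$ contribute $C^{j+1}$ functions to the momentum integrals. For $k>R$, differentiate $n'=\gamma u$ and $z'=\gamma(n+\frac12)-2i\omega z$ up to $j$ times. All derivatives vanish in the static region. On compact intervals, $\gamma^{(l)}=O(k^{-2})$ for $l\le j$, and $\omega^{(l)}=O(k^{-1})$ for $1\le l\le j$. Induction and Gronwall's inequality give, for $l\le j$,
$$z^{(l)}=O(k^{-2}),\qquad n^{(l)}=O(k^{-4}),\qquad(z^{(j)})'+2i\omega z^{(j)}=\tfrac12\gamma^{(j)}+O(k^{-3}).$$
Thus $z^{(j)}$ has $C^{1/2}$ seminorm $O(k^{-3/2})$, which proves the first claim. If $H\in C^{j,1/2}$, the oscillatory estimate in Lemma 3 gives $z^{(l)}=O(k^{-5/2})$ for $l\leq j$, which proves the second.

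**Step 3: switching on the equation.** On the background of Step 1, the function $\varrho_-=a^4(F(H)-\Lambda-E)$ is smooth, by Step 2 and (5). Moreover $\varrho_-(0)\to r_0$ as $R\to\infty$.

Using a monotone cutoff, choose a smooth function $\varrho(\tau)$ equal to $\varrho_-$ for $\tau\le-\delta$ and to $r_0$ for $\tau\ge0$. Its total variation on $[-\delta,0]$ is arbitrarily small if we take first $R$ large and then $\delta$ small.

Add $\dot\varrho/(a^4H)$ to the right sides of (2) and (6). By (5), the forced equation conserves $a^4(F(H)-\Lambda-E)-\varrho$, and the background solves it on $[-2\delta,-\delta]$. Continue this solution from $\tau=-\delta$ as in Proposition 4.

For small $|\tau|$, in a fixed small ball of $\mathcal B$ around the given data, the unforced vector field is bounded and $|H|$ stays away from $0$ and $H_c$. So the solution reaches $\tau=0$, having moved by $O(\delta+\operatorname{Var}\varrho)$. From then on it solves (1)–(3) with the prescribed $r_0$. Its data at $\tau=0$ are arbitrarily close to the given data, and so is $E$, by (3).

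The glued function $H$ is continuous, and smooth for $\tau<-\delta$. Suppose $H\in C^j$. The first claim of Step 2 and the forced equation (6) give $H=G^{-1}(Z_0-Y_0)\in C^{j,1/2}$. The second claim and the forced equation (2) then give $H\in C^{j+1}$. Hence $H$ is smooth, and the state is Hadamard by Step 1. ∎
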